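\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\En{\mathcal E}
\def\eps{\varepsilon}
\def\tV{\widetilde V}
\def\Var{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }
\title{The value of symmetric parallel repetition for Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the symmetric $t$-fold repetition of a two-prover game, each prover receives
$t$ questions as an unordered multiset. Braverman and Minzer showed that for odd
cycles the value then drops much faster than under ordinary repetition. They asked
for which other graphs this happens, and whether it can be forced by preprocessing
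the graph. We determine the value for every Max-Cut game and every $t$, up to a
constant factor and a power of $\log t$ in the exponent. It is $e^{-th_t}$, where
$h_t$ is the Goemans--Williamson relaxation restricted to solutions whose second
moment is at most $1/t$ in every direction orthogonal to one axis. For
vertex-transitive graphs we express $h_t$ in terms of the $t$-th Laplace
eigenvalue. In particular, the $d$-dimensional odd torus of side $n$ needs
$n^{2d/(d+1)+o(1)}$ repetitions. We also show that, unless $\mathrm{P}=\mathrm{NP}$,
no efficient preprocessing turns symmetric repetition into a gap-amplifying
reduction from Max-Cut.
\end{abstract}

\section{Introduction}

A {\em game} consists of a finite set $V$ and a probability distribution on triples
$(u,v,\sigma)\in V\times V\times\{\pm1\}$, called {\em edges}, which is invariant
under interchanging $u$ and $v$. We denote the law of $u$ by $\mu$ and assume that
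it has full support. Let $\eps$ be the minimum, over all $f:V\to\{\pm1\}$, of the
probability that $f(u)\ne\sigma f(v)$. The case $\sigma\equiv-1$ is Max-Cut in a
weighted graph.

A {\em test} is a random edge with probability $1/2$, and otherwise a triple
$(u,u,1)$ with $u\sim\mu$. In the {\em symmetric $t$-fold repetition} a referee
draws $t$ independent tests $(u_i,v_i,\sigma_i)$. Alice receives the multiset
$\{u_1,\ldots,u_t\}$ and assigns a sign $a(u)$ to each vertex in it. Bob receives
$\{v_1,\ldots,v_t\}$ and assigns signs $b(v)$. They win if
$a(u_i)=\sigma_ib(v_i)$ for all $i$. Let $\omega_t$ be the largest probability of
winning without communication.

Ordinary repetition, in which the questions are ordered, is governed by the
relaxation of Goemans and Williamson \cite{GW}. For a scalar or vector valued
function $f$ on $V$ put
$$
\En(f)=\EE|f_u-\sigma f_v|^2,
$$
and let $\delta$ be the minimum of $\En(z)$ over all assignments of unit vectors
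$z_u$. The number of ordinary repetitions needed to bring the value below $1/2$ is
of order $1/\delta$ \cite{FL,BHHRRS}. This can be as large as $1/\eps^2$, as Raz
\cite{Ra} discovered for odd cycles. Better bounds in terms of $\eps$ hold under
expansion assumptions, see \cite{TWZ,BM2}.

Braverman and Minzer \cite{BM} proved that forgetting the order changes the
picture. For the odd cycle of length $n$, they showed that $1-\omega_t$ is of order
$t/(n\sqrt{\log t})$ as long as $t\le cn\sqrt{\log n}$, and they observed that the
gain disappears for a disjoint union of many cycles. They asked on which other
graphs symmetric repetition performs well. They also pointed out that if it did so
on every graph after a mild preprocessing, then the Unique Games Conjecture would
follow from the conjectured optimal hardness of Max-Cut. (Proofs of the Unique Games
Conjecture and of optimal hardness for Max-Cut have since been announced
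\cite{OA}.) As far as we know, the behaviour of $\omega_t$ has not been determined
beyond these examples and the cases covered by ordinary repetition.

For $k>0$, call a pair $m:V\to\RR$, $w:V\to\RR^N$ {\em $k$-feasible} if
\begin{equation}\label{feas}
m_u^2+|w_u|^2=1\quad\mbox{for all }u,\qquad
\EE_{u\sim\mu}\ip{w_u}{y}^2\le |y|^2/k\quad\mbox{for all }y\in\RR^N .
\end{equation}
Here $N$ is arbitrary. Let $h_k$ be the minimum of $\En(m)+\En(w)$ over all
$k$-feasible pairs. It is nondecreasing in $k$, equals $\delta$ for $k\le1$, and
tends to $4\eps$ as $k\to\infty$. Throughout, $c$ and $C$ are positive absolute
constants whose values may change from line to line. Our main result answers the
first question for all graphs.

\begin{theo}\label{main}
For every game and every $t\ge2$,
$$
\frac1{16}\exp\big(-C\,t\,h_t\log^2t\big)\ \le\ \omega_t\ \le\
3\exp\big(-c\,t\,h_t/\log^{12}t\big).
$$
Moreover, $\omega_t\ge1-C\sqrt{t\,h_t\log t}$.
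\end{theo}

Thus, up to logarithms, symmetric repetition beats ordinary repetition exactly when
$h_t$ is much larger than $h_1$. For homogeneous graphs this depends on a single
eigenvalue. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the
normalized Laplacian of the underlying weighted graph, with the signs ignored, and
put $\lambda_i=2$ for $i>|V|$. Define
$$
\Lambda(\lambda)=\delta+\min_{M:V\to[-1,1]}\big\{\En(M)+\lambda\,\EE(1-|M_u|)\big\}.
$$

\begin{theo}\label{trans}
If the underlying weighted graph is vertex-transitive, then
$$
c\,\Lambda(\lambda_{\lceil t/16\rceil})\le h_t\le C\,\Lambda(\lambda_t).
$$
For every game and every $\lambda\in[0,2]$ we have
$c(\delta+\eps\sqrt\lambda)\le\Lambda(\lambda)\le C(\delta+\sqrt{\delta\lambda})$.
\end{theo}

For example, consider Max-Cut on the Cartesian product of $d$ cycles of odd length
$n$, with $d$ fixed. Here $\eps=1/n$, $\delta\asymp n^{-2}$, and
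$\lambda_t\asymp t^{2/d}n^{-2}$ for $2\le t\le n^d$, so that
$h_t\asymp t^{1/d}n^{-2}$ in this range. The value falls below $1/2$ after
$n^{2d/(d+1)}$ symmetric repetitions, up to logarithmic factors, as compared with
$n^2$ ordinary ones.

The second question has a negative answer.

\begin{theo}\label{barrier}
For every fixed $t\ge2$ and $\eta>0$ there is a polynomial time algorithm that
accepts every game with $\eps\le\eta/t$ and rejects every game with
$\omega_t<1-C\sqrt\eta$.
\end{theo}

Up to a constant, $\eps\le\eta/t$ is the condition under which the provers win with
probability $1-\eta$ by using a single cut. Hence, unless $\mathrm P=\mathrm{NP}$,
a reduction from an NP-hard problem that ends with symmetric repetition of Max-Cut,
and gets completeness $1-\eta$ in this way, has soundness at least $1-C\sqrt\eta$.
This holds whatever preprocessing is used.

Our strategies follow the scheme of \cite{Ra,KORW,AK,BHHRRS}. One takes a product of
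functions that vanish where an answer changes, and the provers agree on a sample by
taking the first suitable element of a common random sequence. In those works each
coordinate has its own randomness, which requires an ordering. Here all coordinates
use one Gaussian vector, and (\ref{feas}) keeps their interaction small. For the
upper bound we obtain vectors from a strategy, using operators as in \cite{DS}. We
then show that two questions with nearby vectors usually get consistent answers,
because they can be exchanged. On the circle, the exchange of two questions is also
the starting point of \cite{BM}. A local vote among the answers then gives the
function $m$.

\section{The lower bound}

We first fix some notation. Let $\tV=V\times\{\pm1\}$, equipped with the product of
$\mu$ and the counting measure. We say that $x=(u,s)$ lies {\em over} $u$, and write
$\bar x=(u,-s)$. Define operators on $L^2(\tV)$ by
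$$
Xf(x)=f(\bar x),\qquad Tf(u,s)=\EE[f(v,\sigma s)\mid u],\qquad A=(I+T)/2 ,
$$
where $(u,v,\sigma)$ is a random edge. They are self-adjoint contractions with
nonnegative kernels, $A$ is positive semidefinite, and
\begin{equation}\label{dir}
\ip f{(I-T)f}=\tfrac12\,\EE\sum_{s=\pm1}|f(u,s)-f(v,\sigma s)|^2 .
\end{equation}
For a vector $a$ put $\hat a=a/|a|$ and $a^\sharp=\hat a\otimes a$, where $\hat0$ is
an arbitrary unit vector. We will use the elementary inequalities
\begin{equation}\label{elem}
|\hat a-\hat b|\le\frac{2|a-b|}{|a|},\qquad
\min_{s=\pm1}|a-sb|\le|a^\sharp-b^\sharp|\le\sqrt2\min_{s=\pm1}|a-sb| .
\end{equation}
The aim of this section is the following statement.

\begin{prop}\label{lower}
Let $t\ge2$, $k>0$ and $R=(1+t/k)^3\log t$. Then
$$
\omega_t\ge\tfrac1{16}\exp(-CR\,t\,h_k\log t)\qquad\mbox{and}\qquad
\omega_t\ge1-C\sqrt{R\,t\,h_k}.
$$
If $k\ge t^2$, both inequalities hold with $R=1$.
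\end{prop}

\subsection{Products of affine functions}

Let $\gamma$ be the standard Gaussian measure on a Euclidean space, and let
$\|\cdot\|$ be the norm of $L^2(\gamma)$. For a nonzero polynomial $Q$, let $\nu_Q$
be the probability measure proportional to $Q^2\gamma$.

\begin{lemma}\label{gauss}
There is an absolute constant $K$ with the following property. Let
$P=\ell_2\cdots\ell_t$, where the $\ell_i$ are affine and $\|\ell_i\|^2\ge2/3$. Let
$a$ be a unit vector such that $|\partial_a\ell_i|\le(Kt)^{-7}$ for all but
$n\le t-1$ of the indices $i$. Then every function $\ell(g)=\alpha+\beta\ip ag$
satisfies
\begin{equation}\label{two}
\frac{c\,\|\ell\|^2}{(n+1)^2}\le\int\ell^2\,d\nu_P\le C(n+1)\|\ell\|^2 .
\end{equation}
\end{lemma}

\pf{Proof}
Put $x=\ip ag$. Suppose that a probability measure satisfies $\EE x^2\le b$ and
$\Var x\ge1/b$, where $b\ge1$. Then $\beta^2\le b\,\EE\ell^2$ and
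$\alpha^2\le2\EE\ell^2+2b\beta^2$, so
\begin{equation}\label{ab}
\|\ell\|^2/(5b^2)\le\EE\ell^2\le2b\|\ell\|^2 .
\end{equation}
It therefore suffices to bound the second moment and the variance of $x$.

First let $Q$ be any nonzero polynomial of degree at most $n$ in $x$. Write
$\partial=\partial_a$ and $\partial^*=x-\partial$. Expanding in Hermite polynomials
gives $\|\partial Q\|,\|\partial^*Q\|\le\sqrt{n+1}\,\|Q\|$. Integration by parts
gives $\ip{(x-x_0)Q}{(\partial^*-\partial)Q}=\|Q\|^2$ for every real $x_0$. Hence,
under $\nu_Q$,
\begin{equation}\label{herm}
\EE x^{2i}\le C(n+1)^i\quad(1\le i\le4),\qquad \Var x\ge\frac1{4(n+1)} .
\end{equation}
Applying (\ref{ab}) and (\ref{herm}) to $Q=P/\ell_i$, in the direction of the
gradient of $\ell_i$, we get
$\int\ell_i^{-2}d\nu_P=\|Q\|^2/\|\ell_iQ\|^2\le Ct^2$.

Let $H=Kt$. Call a point bad if $|x|>H$ or if $|\ell_i|\le H^{-4}$ for some $i$. By
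Markov's inequality, the bad points have $\nu_P$-measure at most $Ct^4H^{-8}$, which
is at most $H^{-4}$ if $K$ is large. Call a line in direction $a$ good if not all of
its points are bad. Let $E$ be the union of the segments $|x|\le H$ of the good
lines. Then $\nu_P(E)\ge1-H^{-4}$.

Write $P=QF$, where $Q$ is the product of the $n$ exceptional factors. On a segment
of $E$, each factor of $F$ stays within a factor $1\pm2H^{-2}$ of its value at a
point that is not bad. So $F^2$ varies on the segment by a factor of at most $2$.
The conditional law of $x$ on the segment is therefore within a factor $2$ of the
one-dimensional measure $\nu_Q$ conditioned on $|x|\le H$. By (\ref{herm}), the
latter has second moment at most $C(n+1)$. Its mean $x_0$ lies in $[-H,H]$, so its
variance is at least
$$
\int_{|x|\le H}(x-x_0)^2d\nu_Q\ge\frac1{4(n+1)}-\frac4{H^4}\int x^6d\nu_Q
\ge\frac1{8(n+1)}
$$
if $K$ is large. Thus $\Var x\ge c/(n+1)$ under $\nu_P$. Finally, the complement of
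$E$ contributes at most $(Ct^2H^{-4})^{1/2}\le C$ to the second moment, by
(\ref{herm}) and Cauchy--Schwarz. \hfill$\Box$

\subsection{The strategy}

\pf{Proof of Proposition \ref{lower}}
Let $(m,w)$ be an optimal $k$-feasible pair. Put $\theta=1/2$ for the first
assertion, and $\theta=t^{-1/2}/2$ for the assertion about $k\ge t^2$. Let $j$ be
the least odd positive integer with $6j\theta^{j-1}t\le(Kt)^{-7}$. Then
$j\le C\log t$ in the first case and $j\le C$ in the second. Define
$$
w'_u=(2|w_u|-1)_+\,\hat w_u^{\otimes j},\qquad \ell_u(g)=m_u+\ip{w'_u}g .
$$
Note that $\|\ell_u\|^2=1-|w_u|^2+(2|w_u|-1)_+^2\ge2/3$.

Fix an edge $(u,v,\sigma)$ and let $\Delta=|(m_u,w_u)-\sigma(m_v,w_v)|$. Unit
vectors satisfy $|a^{\otimes j}-b^{\otimes j}|\le\sqrt j\,|a-b|$, and $j$ is odd, so
(\ref{elem}) gives $\|\ell_u-\sigma\ell_v\|\le C\sqrt j\,\Delta$. Call a vertex $y$
{\em near} if $|\ip{w_y}{w_u}|>\theta/4$ or $|\ip{w_y}{w_v}|>\theta/4$. By
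(\ref{feas}), the near vertices have measure at most $32/(k\theta^2)$. If $y$ is not
near and $w'_y,w'_u\ne0$, then $|\ip{\hat w_y}{\hat w_u}|\le\theta$, and likewise
for $v$. Consequently every $y$ that is not near satisfies
\begin{equation}\label{far}
|\ip{w'_y}{w'_u}|\le\theta^j|w'_u|,\qquad
|\ip{w'_y}{w'_u-\sigma w'_v}|\le6j\theta^{j-1}\Delta .
\end{equation}

Let $u_2,\ldots,u_t$ be vertices, $n$ of which are near, and let
$P=\ell_{u_2}\cdots\ell_{u_t}$. We claim that
\begin{equation}\label{ratio}
\frac{\|(\ell_u-\sigma\ell_v)P\|^2}{\|\ell_uP\|^2}\le C(n+1)^3j\,\Delta^2 .
\end{equation}
By (\ref{far}) and Lemma \ref{gauss}, $\int\ell_u^2d\nu_P\ge c(n+1)^{-2}$. If
$|w'_u-\sigma w'_v|>\Delta/t$, the same lemma gives
$\int(\ell_u-\sigma\ell_v)^2d\nu_P\le C(n+1)j\Delta^2$. Otherwise this integral is
at most $C\Delta^2$, by (\ref{herm}) with $Q=P$. This proves (\ref{ratio}). If the
$u_i$ are independent samples from $\mu$, then $n$ is binomial, and the expectation
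of the right side of (\ref{ratio}) is at most $CR\Delta^2$ in both cases.

For ${\bf u}\in V^t$ and ${\bf s}\in\{\pm1\}^t$ define
$$
p_{\bf u}=\frac{\prod_i\ell_{u_i}^2}{\|\prod_i\ell_{u_i}\|^2},\qquad
\Theta({\bf u},{\bf s})=\frac{\prod_i(s_i\ell_{u_i})_+}{\|\prod_i\ell_{u_i}\|}
\in L^2(\gamma).
$$
The probability density $p_{\bf u}$ depends only on the multiset of the $u_i$, and
$\Theta$ is a nonnegative unit vector in $L^2(\tV^t)\otimes L^2(\gamma)$. Let $T_i$
denote $T$ acting on the $i$-th coordinate. Since
$\sum_s((sa)_+-(sb)_+)^2\le(a-b)^2$ for real $a,b$, it follows from (\ref{dir}),
(\ref{elem}) and (\ref{ratio}) that
\begin{equation}\label{xi}
\xi:=\ip\Theta{(I-T_i)\Theta}\le CRh_k .
\end{equation}

The provers now use correlated sampling \cite{Ho}. They share a sequence of
independent uniform points $(g,y)$ in the region under the graph of
$\max_{\bf u}p_{\bf u}$, with respect to $\gamma$ times Lebesgue measure. A prover
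holding ${\bf u}$ takes the first point with $y<p_{\bf u}(g)$, and assigns to each
vertex $u$ the sign of $\ell_u(g)$. The shared randomness can be fixed at the end
without lowering the winning probability.

Fix the tests. Let $\Omega$ be the set of $g$ with
$\sigma_i\ell_{u_i}(g)\ell_{v_i}(g)>0$ for all $i$, and put
$$
\iota=\int_\Omega\min(p_{\bf u},p_{\bf v})\,d\gamma,\qquad
F=\int_\Omega\sqrt{p_{\bf u}p_{\bf v}}\,d\gamma .
$$
We have $\int\max(p_{\bf u},p_{\bf v})\,d\gamma\le2-\iota$. Considering the first
point that lies under either graph, we see that the provers win with probability at
least $\iota/(2-\iota)\ge\max(\iota/2,2\iota-1)$. By Cauchy--Schwarz,
$F^2\le\iota(2-\iota)$. So this probability is at least $F^2/4$ and at least
$1-\sqrt{8(1-F)}$. Averaging over the tests gives
\begin{equation}\label{fid}
\omega_t\ge\tfrac14(\EE F)^2,\qquad\omega_t\ge1-\sqrt{8(1-\EE F)},\qquad
\mbox{where }\ \EE F=\ip\Theta{A^{\otimes t}\Theta}.
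\end{equation}

Since $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[0,1]$, we have $\EE F\ge1-t\xi/2$.
This proves the second inequality of the proposition. For the first, let
$A'=\frac12I+(\frac12-\frac1{2t})T$. Its kernel is nonnegative and at most that of
$A$, so $\EE F\ge\ip\Theta{A'^{\otimes t}\Theta}$. An eigenvalue $\tau$ of $T$ gives
an eigenvalue of $A'$ whose logarithm, by concavity, is at least
$\log(1-\frac1{2t})-\frac{1-\tau}2\log2t$. Jensen's inequality in a common
eigenbasis of the $T_i$ yields $\EE F\ge\frac12\exp(-\frac12t\xi\log2t)$. Together
with (\ref{xi}) and (\ref{fid}), this completes the proof. \hfill$\Box$

\section{The upper bound}

In this section we turn a strategy into a feasible pair.

\begin{prop}\label{upper}
Let $t\ge2$, $L=\log(1/\omega_t)$ and $t'=t/(65\log t)$. Then
$h_{t'}\le C(1+L)(\log^2t)/t$.
\end{prop}

We may assume that $t$ is large, as $h_k\le4$. Put $\eta=(1+L)/t$ and
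$\kappa=64\log t$. The pair will be assembled by the following lemma.

\begin{lemma}\label{fill}
Let $M:V\to[-1,1]$, and let $z_u,\zeta_u$ be unit vectors. Suppose that
$\EE[{\bf 1}_{|M_u|<1}\ip{\zeta_u}y^2]\le|y|^2/k$ for all $y$. Then
$$
h_k\le C\Big(\En(M)+\En(z)+\EE\big[(1-|M_u|)\,|\zeta_u-\zeta_v|^2\big]\Big),
$$
where the last expectation is over a random edge.
\end{lemma}

\pf{Proof}
The vector $(M_u,(1-|M_u|)\,z_u\otimes\zeta_u)$ has norm at least $1/\sqrt2$. Let
$(m_u,w_u)$ be its normalization. If $y=\sum_ie_i\otimes y_i$, where $(e_i)$ is an
orthonormal basis, then
$\ip{w_u}y^2\le{\bf 1}_{|M_u|<1}\sum_i\ip{\zeta_u}{y_i}^2$. So the pair is
$k$-feasible. The bound on $\En(m)+\En(w)$ follows from the triangle inequality and
(\ref{elem}). \hfill$\Box$

\subsection{From a strategy to a metric}

Encode a strategy by the symmetric function $\Psi:\tV^t\to\{0,1\}$ that equals $1$
at $((u_i,s_i))_i$ when $s_i$ is the answer to $u_i$ for every $i$. Two strategies
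win with probability $\ip\Psi{A^{\otimes t}\Psi'}$. Since $A$ is positive
semidefinite, there is an optimal pair with $\Psi=\Psi'$. We fix this $\Psi$ and let
both provers use it.

For $0\le p\le1/4$ consider a modified game, in which each coordinate is
independently of one of three types. With probability $1/2$ it is of type 1: both
provers get the same random vertex, and their answers must agree. With probability
$1/2-p$ it is of type 2: they get the same random vertex, and the answers are not
checked. With probability $p$ it is of type 3, a test. Let $W$ be the event that all
checks pass. Then
$$
f(p):=\PP(W)=\ip\Psi{B^{\otimes t}\Psi},\qquad
B=\tfrac12I+(\tfrac12-p)(I+X)+pA .
$$
The operator $B$ is positive semidefinite and has a nonnegative kernel. We have
$f(0)=1$ and $f(p)\ge\ip\Psi{((1-p)I+pA)^{\otimes t}\Psi}\ge e^{-L}$. By the mean
value theorem we can fix $p\in(0,1/4)$ with $-f'(p)\le4Lf(p)$. Write $f=f(p)$. By
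Jensen's inequality, every random variable $Y$ satisfies
\begin{equation}\label{jensen}
\EE[Y\mid W]\le L+\log\EE e^Y .
\end{equation}

Let ${\bf B}=B^{\otimes(t-1)}$. Define vectors
$\Phi_x=f^{-1/2}{\bf B}^{1/2}\Psi(x,\cdot)$ for $x\in\tV$, and put
$$
\chi_u=\Phi_{u,1}+\Phi_{u,-1},\qquad\phi_u=\Phi_{u,1}-\Phi_{u,-1},\qquad
\beta_u=2\ip{\Phi_{u,1}}{\Phi_{u,-1}}\ge0 .
$$
Since $-f'(p)=t\ip\Psi{((X+I-A)\otimes{\bf B})\Psi}$, identity (\ref{dir}) gives
\begin{equation}\label{energy}
\EE\beta_u+\tfrac18\big(\EE|\chi_u-\chi_v|^2+\En(\phi)\big)\le4L/t .
\end{equation}

The number $|\phi_u|^2+\beta_u$ is $f^{-1}$ times the probability of $W$, given that
the first coordinate is of type 1 with vertex $u$. Let $U$ be the set where this
number is less than $1/2$, and let $N$ count the coordinates of type 1 with vertex
in $U$. Then $\EE[N\mid W]\le t\mu(U)/4$, whereas
$\log\EE e^{-N}\le-(1-e^{-1})t\mu(U)/2$. So (\ref{jensen}) gives $\mu(U)\le16L/t$.
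By (\ref{energy}), it follows that $|\phi_u|\ge1/2$ outside a set of measure at most
$32L/t$. Hence, by (\ref{elem}), the unit vectors $z_u=\hat\phi_u$ satisfy
\begin{equation}\label{z}
\En(z)\le C\eta .
\end{equation}

Put $\psi_u=(\phi_u,z_u)$, and define pseudometrics on $\tV$ and on $V$ by
$$
D((u,s),(v,s'))=|(\chi_u,s\psi_u)-(\chi_v,s'\psi_v)|,\qquad
d(u,v)=|(\chi_u,\psi_u^\sharp)-(\chi_v,\psi_v^\sharp)| .
$$
Then $|\Phi_x-\Phi_y|\le D(x,y)=D(\bar x,\bar y)$ and $D(x,\bar x)\ge2$. By
(\ref{elem}), for every $x$ over $u$ and every $v$, there is a point $y$ over $v$
with $D(x,y)\le d(u,v)$. For an edge $e=(u,v,\sigma)$ let
$D_e=D((u,1),(v,\sigma))$. By (\ref{elem}), (\ref{energy}) and (\ref{z}),
\begin{equation}\label{De}
d(u,v)\le\sqrt2D_e,\qquad\EE D_e^2\le C\eta .
\end{equation}

\subsection{Exchanging two questions}

A set $S\subset\tV$ of diameter less than $2$ has at most one point over each
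vertex. Call it a {\em patch} if in addition its projection to $V$ has measure at
least $\kappa/t$. Denote this measure by $\mu(S)$, and the average of $\beta$ over
the projection by $\beta(S)$.

Consider a play of the modified game. Let $N(S)$ be the number of coordinates of
type 1 whose vertex lies in the projection of $S$, and let $N'(S)$ be the same count
for types 1 and 2 together. Call $S$ {\em typical} if
\begin{equation}\label{typ}
N(S)\ge t\mu(S)/4\qquad\mbox{and}\qquad N'(S)\le2t\mu(S).
\end{equation}
For a typical patch, let $\alpha(S)$ be the fraction of these $N(S)$ coordinates for
which Alice's answer satisfies $(u_i,a(u_i))\in S$, and define the {\em vote}
$Y(S)=2\alpha(S)-1$. For other patches put $Y(S)=0$. Note that $Y(\bar S)=-Y(S)$.

\begin{lemma}\label{exch}
If $S,S'$ are patches whose union has diameter $\Delta<2$, then
$$
\EE\big[{\bf 1}_{S,S'\ \mathrm{typical}}\,(1-Y(S)Y(S'))\ \big|\ W\big]
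\le C\big(\Delta^2+\beta(S)+\beta(S')\big).
$$
\end{lemma}

\pf{Proof}
Condition $\mu$ on each of the two projections, and let $q$ be the average of the
two resulting densities with respect to $\mu$. Then $q\le t$. If $q(v)>0$, let
$x(v)$ be the unique point of $S\cup S'$ over $v$. Below, $v,v',v''$ are independent
samples from $q\mu$.

Let $N_+$ be the sum of $q(u_i)/t$ over the coordinates of type 1 with
$(u_i,a(u_i))\in S\cup S'$, and let $N_-$ be the same sum over the other coordinates
of type 1. The {\em load} of a set of coordinates is the sum of $q(u_i)/t$ over its
members of types 1 and 2. Suppose that both patches are typical, and write
$\alpha=\alpha(S)$, $\alpha'=\alpha(S')$. Then the total load is at most $2$, and
\begin{equation}\label{NN}
1-Y(S)Y(S')\le2(\alpha+\alpha')(2-\alpha-\alpha')\le128N_+N_- .
\end{equation}

For functions $g,g'$ on $\tV^{t-2}$ define
$$
\ip g{g'}_*=\EE\Big[{\bf 1}_{\mathrm{load}\le2}\sum_{{\bf s},{\bf s}'}
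g({\bf u},{\bf s})\,g'({\bf v},{\bf s}')\Big].
$$
Here ${\bf u},{\bf v}$ are the questions in $t-2$ coordinates of the modified game,
and the sum is over the pairs of sign vectors that pass all checks. This form is
positive semidefinite. Indeed, if we condition on the types and on the vertices in
coordinates of types 1 and 2, then the load is fixed, and what remains is a tensor
product of identity matrices, all-one matrices and copies of $A$. Put
$$
H(v,v')=\Psi\big(x(v),\overline{x(v')},\,\cdot\,\big).
$$
Expanding $N_+N_-$ as a sum over pairs of coordinates, we obtain
\begin{equation}\label{pair}
\EE\big[{\bf 1}_W{\bf 1}_{\mathrm{load}\le2}\,N_+N_-\big]\le\EE\|H(v,v')\|_*^2 .
\end{equation}

We next compare the form with ${\bf B}$. Let $g,g'$ be symmetric functions on
$\tV^{t-1}$, and let $y(v')$ be any choice of a point over $v'$. We claim that
\begin{align}
\EE\|g(y(v'),\cdot)\|_*^2&\le24\ip g{{\bf B}g},\label{c1}\\
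\EE\big\langle g(\overline{y(v')},\cdot),\,g'(y(v'),\cdot)\big\rangle_*
&\le24\ip g{{\bf B}g'}\qquad\mbox{if }g,g'\ge0.\label{c2}
\end{align}
To prove this, take $t-1$ coordinates of the modified game. Let $\Gamma$ be the
conditional expectation of $\sum g({\bf u},{\bf s})g'({\bf v},{\bf s}')$, summed
over the passing pairs, given the types and the vertices of types 1 and 2. Then
$\EE\Gamma=\ip g{{\bf B}g'}$, and $\Gamma\ge0$ when $g=g'$ or $g,g'\ge0$. Let $E_i$
be the event that the coordinates other than $i$ have load at most $2$. If some
$E_i$ holds, the total load is at most $3$. Hence, for $\tau=1,2$,
$$
\sum_i\EE\Big[\frac{q(u_i)}t\,{\bf 1}_{i\ \mathrm{has\ type}\ \tau}\,
{\bf 1}_{E_i}\,\Gamma\Big]\le3\,\EE\Gamma .
$$
The $t-1$ terms are equal. For $\tau=1$ and $g=g'$, each is at least $1/(2t)$ times
the left side of (\ref{c1}). For $\tau=2$ and $g,g'\ge0$, each is at least $1/(4t)$
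times the left side of (\ref{c2}). The claim follows.

Apply (\ref{c1}) to $g=\Psi(x(v),\cdot)-\Psi(x(v''),\cdot)$, for which
$\ip g{{\bf B}g}\le f\Delta^2$. This gives
$\EE\|H(v,v')-H(v'',v')\|_*^2\le24f\Delta^2$. As $\Psi$ is symmetric, the same bound
holds when the second variable is resampled. By the Efron--Stein inequality,
$\EE\|H-\EE H\|_*^2\le24f\Delta^2$, and so
$$
\EE\|H(v,v')-H(v',v)\|_*^2\le96f\Delta^2 .
$$
On the other hand, the symmetry of $\Psi$ gives
$H(v',v)=\Psi(\overline{x(v)},x(v'),\cdot)$. Applying (\ref{c2}) to
$g=\Psi(x(v),\cdot)$ and $g'=\Psi(\overline{x(v)},\cdot)$, we get
$$
\EE\ip{H(v,v')}{H(v',v)}_*\le12f\,\EE\beta_v=6f\big(\beta(S)+\beta(S')\big).
$$
The last two inequalities show that
$2\,\EE\|H\|_*^2\le96f\Delta^2+12f(\beta(S)+\beta(S'))$. Now use (\ref{NN}) and
(\ref{pair}). \hfill$\Box$

\subsection{Local voting}

\pf{Proof of Proposition \ref{upper}}
Let $r(u)$ be the least $r\ge1/t$ for which the closed $d$-ball of radius $r$ about
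$u$ has measure at least $\kappa/t$. The function $r$ is $1$-Lipschitz. We attach to
each vertex a random patch of diameter $O(r(u))$, using the partitions of Calinescu,
Karloff and Rabani \cite{CKR}. We then average the votes over this choice, as in the
extension method of Lee and Naor \cite{LN}.

A {\em scale} is a power of two $\rho\in[1/t,1/32]$. For each scale fix a maximal
subset $Z_\rho$ of $\{r\le\rho\}$ whose points are at mutual distances greater than
$2\rho$. The balls of radius $\rho$ about these points are disjoint and have measure
at least $\kappa/t$, so $|Z_\rho|\le t$. Choose independent uniform numbers
$a_1\in[1,2]$ and $a_2\in[2,4]$, and a uniformly random ordering of $V$. We write
$\EE'$ and $\PP'$ for averages over these choices.

If $r(u)\le\rho$, the {\em centre} of $u$ at scale $\rho$ is the first point of
$Z_\rho$ within distance $a_2\rho$ of $u$. For $o\in Z_\rho$, let $K(\rho,o)$
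consist of the vertices with centre $o$, together with the ball of radius $\rho$
about $o$. At a given scale, each vertex lies in at most two of these sets. The
points over $K(\rho,o)$ at distance at most $4\rho$ from $(o,1)$ form a patch $S$ of
diameter at most $8\rho\le1/4$, whose projection is $K(\rho,o)$.

Let $\rho(u)$ be the least power of two that is at least $a_1r(u)$, so that
$r(u)\le\rho(u)<4r(u)$. Let $x$ lie over $u$. If $\rho(u)\le1/32$, take the patch
$S$ belonging to the centre of $u$ at scale $\rho(u)$, and let $S_x$ be whichever of
$S,\bar S$ contains $x$. Otherwise put $S_x=\emptyset$ and $Y(\emptyset)=0$. Define
$$
M_u=\EE'\,Y(S_{u,1}),\qquad
b_u=\EE'\big[\beta(S_{u,1})+\PP(S_{u,1}\mbox{ is not typical}\mid W)\big],
$$
where the empty set contributes $0$ to $b_u$. The function $M$ depends on the play,
and $sM_u=\EE'Y(S_{u,s})$. We will show that
\begin{align}
\EE_{u\sim\mu}\,b_u&\le C\eta\log t,\label{m1}\\
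\EE[\,1-|M_u|\mid W]&\le C\big(r(u)^2+b_u\big),\label{m2}\\
\EE[(M_u-\sigma M_v)^2\mid W]&\le C\big(D_e^2\log^2t+b_u+b_v\big)
\quad\mbox{for every edge }e=(u,v,\sigma).\label{m3}
\end{align}

For (\ref{m1}), fix the random choices and one scale $\rho$. The terms
$\beta(S_{u,1})$ with $\rho(u)=\rho$ contribute at most $2\EE\beta_u\le C\eta$. For
a family $\mathcal F$ of sets $K(\rho,o)$, let $\mu(\mathcal F)$ be the sum of their
measures. The sum of the counts $N$ over $\mathcal F$ is a sum of $t$ independent
variables in $[0,2]$, with mean $t\mu(\mathcal F)/2$. By the Chernoff bound, the
probability that all members of $\mathcal F$ violate the first condition in
(\ref{typ}) is at most $e^{-t\mu(\mathcal F)/32}$. The same bound holds for the
second condition. So, for either condition, the family $\mathcal F^*$ of all sets
that violate it satisfies
$$
\EE\,e^{t\mu(\mathcal F^*)/64}\le\sum_{\mathcal F}e^{-t\mu(\mathcal F)/64}
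\le(1+e^{-\kappa/64})^t\le e .
$$
By (\ref{jensen}), $\EE[\mu(\mathcal F^*)\mid W]\le64\eta$. Summing over the
$O(\log t)$ scales proves (\ref{m1}).

Inequality (\ref{m2}) is trivial if $r(u)>1/128$. Otherwise let $S,S'$ be
independent copies of $S_{u,1}$. They are patches with a common point, and
$1-|M_u|\le1-M_u^2=\EE'[1-Y(S)Y(S')]$. So (\ref{m2}) follows from Lemma \ref{exch}.

For (\ref{m3}) we may assume that $D_e\le1$ and $r(u)\ge r(v)$. Put $S=S_{u,1}$,
$S'=S_{v,\sigma}$ and $\pi=\PP'(S\ne S')$. We claim that
\begin{equation}\label{pi}
\pi\le CD_e\log t/r(u).
\end{equation}
This is trivial unless $D_e\le r(u)/4$. In that case $\rho(u)\ne\rho(v)$ with
probability at most $Cd(u,v)/r(u)$. At a common scale $\rho$, list $Z_\rho$ by
increasing distance from $\{u,v\}$. The centres can differ only if, for some $i$,
the $i$-th point of the list precedes all earlier ones in the random ordering, and
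$a_2\rho$ lies between its distances from $u$ and from $v$. This has probability at
most $\sum_{i\le t}d(u,v)/(2\rho i)$. If the centres agree, then $S$ contains a
point over $v$ within distance $1/4+D_e<2$ of $(v,\sigma)$. This point must be
$(v,\sigma)$, so $S=S'$. Thus (\ref{pi}) follows from (\ref{De}).

By Cauchy--Schwarz,
$$
(M_u-\sigma M_v)^2\le\pi\,\EE'\big[{\bf 1}_{S\ne S'}(Y(S)-Y(S'))^2\big].
$$
If $r(u)>1/128$, this is at most $4\pi^2\le CD_e^2\log^2t$. Otherwise $S,S'$ are
patches, and their union has diameter at most $\min(3/2,D_e+64r(u))$. Since
$(Y-Y')^2\le2(1-YY')$ on $[-1,1]^2$, Lemma \ref{exch} bounds the left side of
(\ref{m3}) by $C\pi^2(D_e+r(u))^2+C(b_u+b_v)$. Now (\ref{pi}) and $\pi\le1$ give
(\ref{m3}).

It remains to construct the vectors $\zeta_u$ for Lemma \ref{fill}. Let
$J=2\log_2t$. There are unit vectors with
$$
\ip{\zeta_u}{\zeta_v}=\Big(\frac{2r(u)r(v)}{d(u,v)^2+r(u)^2+r(v)^2}\Big)^J .
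$$
Indeed, $y^{-J}$ is a positive multiple of $\int_0^\infty s^{J-1}e^{-sy}ds$, and the
kernel $e^{-sd^2}$ is positive semidefinite because $d$ is a Euclidean distance. As
$r$ is $1$-Lipschitz,
\begin{equation}\label{zeta}
|\zeta_u-\zeta_v|^2\le\min\big(2,\ 4J\,d(u,v)^2/r(u)^2\big).
\end{equation}
If $d(u,v)\ge r(u)$, then $\ip{\zeta_u}{\zeta_v}\le2^{-J/2}=1/t$. If $r(u)>1/t$, the
remaining vertices $v$ have measure less than $\kappa/t$. So on the set $\{r>1/t\}$
the nonnegative symmetric kernel $\ip{\zeta_u}{\zeta_v}$ has row integrals at most
$(\kappa+1)/t\le1/t'$, and hence operator norm at most $1/t'$. Equivalently,
$\EE[{\bf 1}_{r(u)>1/t}\ip{\zeta_u}y^2]\le|y|^2/t'$ for all $y$.

At the vertices with $r(u)=1/t$, replace $M_u$ by a nearest element of $\{\pm1\}$,
and call the new function $\widetilde M$. Then
$\En(\widetilde M)\le2\En(M)+8\,\EE[{\bf 1}_{r(u)=1/t}(1-|M_u|)]$. For every play,
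Lemma \ref{fill} applies to $\widetilde M,z,\zeta$ with $k=t'$. Average its
conclusion over the play, conditioned on $W$. By (\ref{z}), (\ref{De}),
(\ref{m1})--(\ref{m3}) and (\ref{zeta}), we obtain $h_{t'}\le C\eta\log^2t$.
\hfill$\Box$

\pf{Proof of Theorem \ref{main}}
The lower bounds are Proposition \ref{lower} with $k=t$. For the upper bound write
$L_t=\log(1/\omega_t)$, and let $s=\lceil C_1t\log t\rceil$, where the constant
$C_1$ is so large that $s/(65\log s)\ge t$. Apply Proposition \ref{upper} with $s$
repetitions, then Proposition \ref{lower} with $s$ repetitions and $k=t'$, and then
Proposition \ref{upper} with $t$ repetitions. As $s/t'\le C\log^2t$, this gives
$$
h_t\le C\log^2t\cdot\frac{1+L_s}s\le\frac{C\log^2t}t+Ch_{t'}\log^{10}t
\le C\log^{12}t\cdot\frac{1+L_t}t ,
$$
which is the required inequality. \hfill$\Box$

\medskip\noindent{\bf Remarks:}
\begin{itemize}
\item Some logarithmic loss is necessary in the upper bound. For the odd cycle with
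$t=n$ we have $th_t\asymp1$, and yet $\omega_t\to1$ by \cite{BM}. For that graph the
estimates of \cite{BM} are more precise than ours. We have not tried to optimize the
exponent $12$.
\item Both directions use that the answers are signs. We do not treat unique games
with larger alphabets.
\end{itemize}

\section{Two applications}

\subsection{Vertex-transitive graphs}

\pf{Proof of Theorem \ref{trans}}
Let $z_u$ be unit vectors with $\En(z)=\delta$, and let $[y]$ denote the point of
$[-1,1]$ nearest to the real number $y$. We begin with the bounds on $\Lambda$.

Let $g$ be a standard Gaussian vector and put $M_u=[\ip g{z_u}/a]$, where $a>0$. If
$\xi,\xi'$ are standard Gaussians with correlation $\tau$, the Hermite expansion
gives $\EE(F(\xi)-F(\xi'))^2\le2(1-\tau)\EE F'(\xi)^2$ for Lipschitz $F$. Hence on
average $\En(M)\le\delta/a$ and $\EE(1-|M_u|)\le a$. Optimizing over $a$ gives
$\Lambda(\lambda)\le\delta+2\sqrt{\delta\lambda}$.

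Conversely, let $\lambda>0$, and let $M$ attain the minimum in
$\Lambda=\Lambda(\lambda)$. Let $y_u$ be the normalization of
$([2M_u],(1-|[2M_u]|)z_u)$. Then $\En(y)\le C\Lambda$, and $y_u=(\pm1,0)$ outside a
set $U$ of measure at most $2\Lambda/\lambda$. Rounding the $y_u$ by a random
hyperplane violates an edge with probability at most $|y_u-\sigma y_v|/2$. For edges
that avoid $U$, this distance is $0$ or $2$. By Cauchy--Schwarz,
$$
\eps\le\En(y)+\sqrt{2\mu(U)\En(y)}\le C\Lambda/\sqrt\lambda .
$$
Since also $\Lambda\ge\delta$, this is the required lower bound.

Now assume vertex-transitivity. If $t>|V|$, then $h_t\le4\eps\le C\Lambda(2)$.
Otherwise let $f_1,\ldots,f_K$ be an orthonormal basis for the sum of the
eigenspaces with eigenvalue at most $\lambda_t$, so that $K\ge t$. Put
$\zeta_u=K^{-1/2}(f_i(u))_{i\le K}$. Then $\EE\ip{\zeta_u}y^2=|y|^2/K$. By
transitivity, $|\zeta_u|=1$ and $\EE[\,|\zeta_u-\zeta_v|^2\mid u]\le2\lambda_t$ for
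every $u$. Lemma \ref{fill} gives $h_t\le C\Lambda(\lambda_t)$.

For the other direction, let $(m,w)$ be an optimal $t$-feasible pair. Let
$\lambda=\lambda_{\lceil t/16\rceil}$, and let $\Pi$ be the projection onto the
eigenspaces with eigenvalue less than $\lambda$. Its rank is at most $t/16$, so by
transitivity its kernel satisfies $\EE_v\Pi(u,v)^2\le t/16$ for every $u$. As in the
proof of Lemma \ref{fill}, $\EE\ip{w_u^\sharp}y^2\le|y|^2/t$ for all $y$. By
Cauchy--Schwarz, $|(\Pi w^\sharp)_u|\le1/4$ for every $u$. Therefore
$$
\frac\lambda{16}\,\mu\{|w_u|>1/2\}\le\lambda\,\EE|w_u^\sharp-(\Pi w^\sharp)_u|^2
\le\tfrac12\EE|w_u^\sharp-w_v^\sharp|^2\le\En(w)\le h_t .
$$
The function $M_u=[2m_u]$ equals $\pm1$ wherever $|w_u|\le1/2$, and
$\En(M)\le4h_t$. As $\delta\le h_t$, we get $\Lambda(\lambda)\le21h_t$.
\hfill$\Box$

\medskip\noindent{\bf Remark:}\ Some homogeneity is needed. Let $100\le t\le n$, and
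consider Max-Cut on the disjoint union of an odd $n$-cycle of total weight $1/t$ and
a single edge. Then $h_t\le C/(tn^2)$, while
$\eps\sqrt{\lambda_{\lceil t/16\rceil}}\asymp n^{-2}$.

\subsection{Preprocessing}

\pf{Proof of Theorem \ref{barrier}}
We use the conditioning argument of \cite{BRS,RT}. Let $n=3t^4$. The algorithm
minimizes the pseudo-expectation of $\En(x)$ over all pseudo-distributions of degree
$2n+2$ on $x\in\{\pm1\}^V$. This is a semidefinite program of size $|V|^{O(t^4)}$,
and its value is at most $4\eps$. Solving it approximately, we can accept whenever
the value is at most $4\eta/t$ and reject whenever it exceeds $5\eta/t$. It remains
to bound $\omega_t$ for a game whose program has value at most $5\eta/t$.

Choose $i$ uniformly from $\{0,\ldots,n-1\}$. Starting from an optimal
pseudo-distribution, repeat the following $i$ times: choose $v\sim\mu$, sample $x_v$
from its current marginal, and condition on the outcome. On average, this does not
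change the pseudo-expectation of $\En(x)$. Conditioning on $x_v$ lowers the variance
of $x_u$ by at least $\operatorname{Cov}(x_u,x_v)^2$ on average, and variances lie
in $[0,1]$. So the expected final value of
$\EE_{u,v\sim\mu}\operatorname{Cov}(x_u,x_v)^2$, with $u,v$ independent, is at most
$1/n$. By Markov's inequality there is an outcome in which this quantity is at most
$3/n=t^{-4}$ and the pseudo-expectation of $\En(x)$ is at most $15\eta/t$.

For this outcome, let $m_u$ be the mean of $x_u$, and let $w_u$ be vectors whose
Gram matrix is the covariance matrix. Then $m_u^2+|w_u|^2=1$, and $\En(m)+\En(w)$ is
the pseudo-expectation of $\En(x)$. The operator norm of the covariance kernel is at
most its Hilbert--Schmidt norm, so $(m,w)$ is $t^2$-feasible. Thus
$h_{t^2}\le15\eta/t$, and Proposition \ref{lower} with $R=1$ gives
$\omega_t\ge1-C\sqrt\eta$. \hfill$\Box$

\begin{thebibliography}{99}
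\bibitem{AK} N. Alon and B. Klartag, Economical toric spines via Cheeger's
inequality, J. Topol. Anal. 1 (2009), 101--111.
\bibitem{BHHRRS} B. Barak, M. Hardt, I. Haviv, A. Rao, O. Regev and D. Steurer,
Rounding parallel repetitions of unique games, Proc. FOCS 2008.
\bibitem{BRS} B. Barak, P. Raghavendra and D. Steurer, Rounding semidefinite
programming hierarchies via global correlation, Proc. FOCS 2011.
\bibitem{BM} M. Braverman and D. Minzer, Optimal tiling of the Euclidean space using
permutation-symmetric bodies, Proc. CCC 2021, LIPIcs 200, 5:1--5:48.
\bibitem{BM2} M. Braverman and D. Minzer, Rounding via low dimensional embeddings,
arXiv:2211.09729.
\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms for
the 0-extension problem, SIAM J. Comput. 34 (2005), 358--372.
\bibitem{DS} I. Dinur and D. Steurer, Analytical approach to parallel repetition,
Proc. STOC 2014.
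\bibitem{FL} U. Feige and L. Lov\'asz, Two-prover one-round proof systems: their
power and their problems, Proc. STOC 1992.
\bibitem{GW} M. X. Goemans and D. P. Williamson, Improved approximation algorithms
for maximum cut and satisfiability problems using semidefinite programming, J. ACM
42 (1995), 1115--1145.
\bibitem{Ho} T. Holenstein, Parallel repetition: simplification and the no-signaling
case, Theory Comput. 5 (2009), 141--172.
\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, Spherical cubes
and rounding in high dimensions, Proc. FOCS 2008.
\bibitem{LN} J. R. Lee and A. Naor, Extending Lipschitz functions via random metric
partitions, Invent. Math. 160 (2005), 59--95.
\bibitem{OA} OpenAI, The Unique Games Theorem, and A Direct Proof of Optimal Max-Cut
Hardness, preprints, September 2026, github.com/openai/math.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality
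constraints using SDP hierarchies, Proc. SODA 2012.
\bibitem{Ra} R. Raz, A counterexample to strong parallel repetition, Proc. FOCS 2008.
\bibitem{TWZ} M. Tulsiani, J. Wright and Y. Zhou, Optimal strong parallel repetition
for projection games on low threshold rank graphs, Proc. ICALP 2014.
\end{thebibliography}
\end{document}
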